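\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\def\p{\partial}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cS{\mathcal S}
\def\cL{\mathcal L}
\def\cK{\mathcal K}
\def\cU{\mathcal U}
\def\n{\nabla}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{On extremal toric generalized K\"ahler structures and properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Yau--Tian--Donaldson problem for generalized K\"ahler structures of symplectic type on toric surfaces. For every invariant holomorphic Poisson tensor, of any size, an extremal structure exists if and only if the generalized Mabuchi energy is proper, if and only if the moment polygon is uniformly relatively K-stable. In higher dimensions we prove the same under an explicit bound on the Poisson tensor that involves only the polytope. The proof adapts the method of Chen--Cheng, in the form He gave it for extremal metrics, to a system whose first equation is no longer of Monge--Amp\`ere type.
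\end{abstract}
\maketitle

\section{Introduction}

Chen and Cheng \cite{CC1,CC2} proved that properness of the Mabuchi energy implies the existence of a K\"ahler metric of constant scalar curvature. They treat the fourth order equation as a pair of second order equations. He \cite{He} extended their theorem to Calabi's extremal metrics by means of two observations. The extra term in the equation is a component of a moment map, so it is bounded a priori. Moreover, properness only has to be tested on invariant metrics, modulo the complexified symmetry group.

Calabi's problem also makes sense in generalized K\"ahler geometry \cite{Gu}, where a complex manifold carries a holomorphic Poisson tensor in addition. For structures of symplectic type, Boulanger \cite{Bo} and Goto \cite{Go} found a scalar curvature which is a moment map. Apostolov, Streets and Ustinovskiy \cite{ASU2} developed the corresponding theory of extremal structures and of the Mabuchi energy.

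On a toric manifold the problem is explicit \cite{Bo,Wa,ASU1,ASU2}. Let $P\subset\R^n$ be the Delzant polytope. An invariant Poisson tensor is encoded by two real skew matrices, and only one of them, $B$, enters the scalar curvature. The unknown is a symplectic potential $u$ with $u''+iB>0$, where $u''$ is the Hessian. Up to a normalizing factor, the scalar curvature is
\begin{equation}\label{main}
\Scal_B(u)=-\sum_{j,k}\frac{\p^2}{\p x_j\p x_k}\big((u''+iB)^{-1}\big)^{jk},
\end{equation}
and the structure is \emph{extremal} if $\Scal_B(u)$ is affine. For $B=0$ this is Abreu's operator \cite{Ab}.

It is shown in \cite{ASU2} that extremal structures are unique, and that their existence forces uniform relative K-stability of $P$. The converse is obtained there for $B=0$, from \cite{CC2,He}, and for small $B$, by perturbation. The general converse was left open. The recent conjecture of Apostolov, Pym and Streets \cite{APS} also concerns small Poisson tensors. For the related Ricci flow on toric Fano manifolds, see \cite{ASU1,HZ}. To our knowledge, no existence theorem for this extremal problem was known for large $B$. We settle the problem on surfaces. The notation is explained in Section 2.

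\begin{mainthm}\label{T1}
Let $P$ be a Delzant polygon, $B$ any real skew $2\times2$ matrix, and $A\in C^\infty(\bar P)$. The following are equivalent.
\begin{enumerate}
\item There is $u\in\cS_B$ with $\Scal_B(u)=A$.
\item The Mabuchi energy $\cK_{A,B}$ is proper.
\item The pair $(P,A)$ is uniformly K-stable.
\end{enumerate}
\end{mainthm}

Condition (3) does not involve $B$. The case $B=0$ is known \cite{D2,CLS2,CC2,He}, and for constant $A$ Donaldson \cite{D1,D2} showed that K-polystability suffices. We obtain the following.

\begin{maincor}\label{C1}
Fix a toric surface, a K\"ahler class and any invariant holomorphic Poisson tensor. An extremal toric generalized K\"ahler structure with these data exists if and only if the class contains an extremal K\"ahler metric. One of constant scalar curvature exists if and only if the polygon is K-polystable.
\end{maincor}

For example, $\C\mathbb P^2$ carries a structure of constant scalar curvature for every multiple of $z_1z_2\,\p_{z_1}\wedge\p_{z_2}$.

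In higher dimensions write $P=\{\ell_a>0\}$, where $\ell_a=\langle\nu_a,x\rangle+c_a$, and let $M_a$ be the toric divisors. Fix a Euclidean norm $|\cdot|_e$ on $\R^n$. Let $d$ be the diameter of $P$ and $\|B\|$ the operator norm. Choose $\lambda\ge0$ such that $\sum(1+\lambda c_a)M_a$ is nef, and put
\[
P_\lambda=\{y:\langle\nu_a,y\rangle+1+\lambda c_a\ge0\ \text{for all }a\},\qquad
\rho_\lambda=\max\{|y-\lambda x|_e: y\in P_\lambda,\ x\in\bar P\}.
\]

\begin{mainthm}\label{T2}
The equivalences of Theorem \ref{T1} hold in every dimension, provided that
\begin{equation}\label{small}
\lambda\|B\|+2\rho_\lambda^2\|B\|^2<\frac1{8d^2}.
\end{equation}
\end{mainthm}

If the anticanonical bundle is nef we may take $\lambda=0$, and \eqref{small} reads $4\rho_0d\,\|B\|<1$. Unlike a perturbative bound, it does not depend on $A$, on a K\"ahler solution, or on the stability constant.

\begin{rmk}
We do not decide the case where $n\ge3$ and \eqref{small} fails. Only the zero order estimate, Proposition \ref{c0}, is missing there. All the other estimates hold for every $n$ and $B$.
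\end{rmk}

We follow He's plan. We write \eqref{main} as a coupled system on the compact manifold and express the new terms through moment maps, which are bounded. New estimates are nevertheless needed, for two reasons. First, the Monge--Amp\`ere operator is replaced by $-\log\det(\omega^{-1}+\Pi)$, where $\Pi$ is a fixed Hermitian bivector. This operator is in general not concave in $\omega$, so neither Yau's second order inequality nor the Evans--Krylov theorem applies. Second, the moment maps appear multiplied by the unknown metric. We use three tools: an identity of Chern--Lu type with a convex function of the moment map as barrier, the Bochner formula of the auxiliary K\"ahler metric $u''+iB$, and a Liouville theorem.

\section{Preliminaries}

Let $n\ge2$, let $M$ be the toric manifold of $P$, and let $T$ be the compact torus. We refer to \cite{Ab,D1} for the standard facts of toric K\"ahler geometry. Primes, subscripts and $\n$ denote derivatives in $x$. Repeated indices are summed.

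\subsection{Potentials and scalar curvature}
Let $\cS$ be the set of functions $u$ such that $u-\sum\ell_a\log\ell_a$ is smooth on $\bar P$, and $u$ has positive Hessian on $P$ and on the interior of every face. Then $Q=(u'')^{-1}$ is smooth on $\bar P$, and $Q\nu_a=0$ on $\{\ell_a=0\}$.

Let $\cS_B$ consist of those $u\in\cS$ for which $u''+iB$ is positive on $P$ and, after restriction, on every face. Equivalently, the eigenvalues of $I+iBQ$ are positive on $\bar P$. This set contains $\sum\ell_a\log\ell_a+C|x|_e^2$ for large $C$. For $u\in\cS_B$ put
\[
G=u''+iB,\qquad G^{-1}=H+i\Xi,\qquad D=\log\det G,\qquad h=\tr H .
\]
Here $H$ is real symmetric, $\Xi$ is real skew, and both are smooth on $\bar P$. For covectors we write $\langle\eta,\eta'\rangle=H(\eta,\eta')$ and $|\eta|^2=\langle\eta,\eta\rangle$.

From $G^{-1}G=I$ and $G^{-1}=Q-iQBQ-QBG^{-1}BQ$ we get
\begin{equation}\label{alg}
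Hu''=I+\Xi B,\qquad H=Q+QB^THBQ,\qquad u''Hu''=u''+B^THB .
\end{equation}
In particular $Q\le H$ and $|BQ\eta|\le|\eta|$. Since $G^{-1}$ and $\|B\|I\pm iB$ are nonnegative,
\begin{equation}\label{trB}
|\tr(\Xi B)|\le\|B\|\,h .
\end{equation}
Let $U_k=\p_ku''$. Differentiating $D$ and $G^{-1}$ gives
\begin{equation}\label{dD}
D_k=\tr(HU_k),\qquad D_{kl}=H^{ij}u_{ijkl}-\tr(G^{-1}U_kG^{-1}U_l),\qquad \p_iH^{ij}=-H^{ij}D_i .
\end{equation}
Therefore
\[
\Scal_B(u)=LD,\qquad\text{where}\quad Lf:=\p_i(H^{ij}f_j)=\tr(Hf'')-\langle\n D,\n f\rangle .
\]

Let $d\sigma$ be the measure on $\p P$ with $d\sigma\wedge d\ell_a=\pm dx$, and put
\[
\cL_A(f)=\int_{\p P}f\,d\sigma-\int_PAf\,dx .
\]
By \eqref{alg}, $(H-Q)\nu_a=O(\ell_a)$ and $(H-Q)(\nu_a,\nu_a)=O(\ell_a^2)$. So $H-Q$ contributes no boundary term to Donaldson's integration by parts formula \cite{D1}, and
\begin{equation}\label{ibp}
\int_P\tr(Hf'')\,dx=\cL_{\Scal_B(u)}(f)\qquad\text{for all }f\in C^\infty(\bar P).
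\end{equation}
In particular, if $\Scal_B(u)$ is affine, then it is the usual extremal affine function of $P$, whatever $B$ is.

\subsection{The Mabuchi energy and properness}
Fix $x_*\in P$. A convex function $f$ is \emph{normalized} if $f\ge f(x_*)=0$. Fix a normalized $u_1\in\cS_B$, with associated quantities $G_1$ and $D_1$, and put $A_0=\Scal_B(u_1)$. The Mabuchi energy is
\[
\cK_{A,B}(u)=-\int_P(D-D_1)\,dx+\cL_A(u).
\]
Adding affine functions to $u$ corresponds to the action of $T^\C$, so the following is properness modulo $T^\C$ on invariant structures.

\begin{defn}
Suppose that $\cL_A$ vanishes on affine functions. We call $\cK_{A,B}$ \emph{proper} if $\cK_{A,B}(u)\ge\delta_0\int_{\p P}u\,d\sigma-C$ for some $\delta_0>0$ and all normalized $u\in\cS_B$. We call $(P,A)$ \emph{uniformly K-stable} if $\cL_A(f)\ge\delta_0\int_{\p P}f\,d\sigma$ for some $\delta_0>0$ and all normalized convex $f\in C^\infty(\bar P)$.
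\end{defn}

By approximation, the last inequality extends to normalized $f\in\cS$.

\begin{lemma}\label{proper}
The energy $\cK_{A,B}$ is proper if and only if $(P,A)$ is uniformly K-stable.
\end{lemma}
\begin{proof}
Suppose the energy is proper, and let $f$ be smooth, convex and normalized. Then $u_1+tf\in\cS_B$ and $\cK_{A,B}(u_1+tf)\le\cL_A(u_1)+t\cL_A(f)$. Letting $t\to\infty$ gives stability.

Conversely, $D-D_1\le\varepsilon\tr(G_1^{-1}G)+C_\varepsilon$ for every $\varepsilon>0$. For normalized $u$, \eqref{ibp} gives
\[
\int_P\tr(G_1^{-1}G)\,dx=n|P|+\cL_{A_0}(u-u_1)\le C+C\int_{\p P}u\,d\sigma .
\]
Choosing $\varepsilon$ small gives properness.
\end{proof}

\subsection{The equation on $M$}
Put $\xi=\n u(x)$, and let $\psi(\xi)$ be the Legendre transform of $u$. On the open orbit of $M$ take logarithmic coordinates $\zeta$, with $\xi=\zeta+\bar\zeta$. The holomorphic fields $V_k=\p/\p\zeta_k$ extend to $M$. The K\"ahler form $\omega_u=i\p\bar\p\psi$ has matrix $Q$ and moment map $x$. Its volume form pushes forward to a constant multiple of $dx$. Invariant smooth functions on $M$ are the smooth functions of $x\in\bar P$, and $\p_\xi f=Q\n f$.

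Fix a reference metric $\omega_0=i\p\bar\p\psi_0$ of this kind, and put
\[
R=\p_\xi^2\psi_0,\qquad \varphi=\psi-\psi_0,\qquad F_0=-\log\det R,\qquad m=\p_\xi F_0 .
\]
Then $\Ric(\omega_0)=i\p\bar\p F_0$, the map $m$ is smooth on $M$, and $R\nu_a=0$ on $M_a$. As in \cite{He}, we constantly use that moment maps are bounded: if $\chi$ is invariant and $\omega_\chi=\omega_0+i\p\bar\p\chi>0$, then $|\p_\xi\chi|_e\le d$.

Let $\Pi=iB_{kl}V_k\otimes\bar V_l$. Then $G$ is the matrix of $\omega_u^{-1}+\Pi$, and $u\in\cS_B$ means that this Hermitian form is positive on all of $M$. Define smooth functions on $M$ by
\begin{equation}\label{first}
F=F_0-D=-\log\det\big(\omega_0\,(\omega_u^{-1}+\Pi)\big),\qquad F^K=\log\frac{\omega_u^n}{\omega_0^n}.
\end{equation}
The nonzero eigenvalues of $iBQ$ come in opposite pairs, so $F-F^K=-\log\det(I+iBQ)\ge0$. We regard \eqref{first} as an equation for $\varphi$. It is elliptic, since its linearization has the positive coefficients $\omega_u^{-1}(\omega_u^{-1}+\Pi)^{-1}\omega_u^{-1}$.

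By \eqref{alg}, $u''Hu''$ is the inverse of a smooth Hermitian metric $g\le\omega_u$ on $M$, and $|\n f|=|\p f|_g$. Put
\[
f_{;kl}=(u''\,\p^2_\xi f\,u'')_{kl}=f_{kl}-Q^{ab}f_au_{bkl}.
\]
The Chern Laplacian $\Delta=\tr_gi\p\bar\p$ is then
\begin{equation}\label{chern}
\Delta f=H^{kl}f_{;kl}=\tr(Hf'')-Q(\n D,\n f)=Lf+\langle BQ\n D,BQ\n f\rangle .
\end{equation}
Hence the equation $\Scal_B(u)=A$ says that $\Delta D=A+|BQ\n D|^2$, that is,
\begin{equation}\label{second}
\Delta F=-A(x)+\tr_g\Ric(\omega_0)-|B(m-\p_\xi F)|^2 .
\end{equation}
Finally put $\tau=\tr_{\omega_u}\omega_0=\tr(Ru'')$ and $\tau_g=\tr_g\omega_0\ge\tau$. By \eqref{alg},
\begin{equation}\label{dphi}
\Delta\psi=n+\tr(\Xi B),\qquad \Delta\varphi=n+\tr(\Xi B)-\tau_g .
\end{equation}

We compute on the open orbit. Relations between continuous functions on $M$ then extend by density. For smooth $f$, the fields $H\n f$ and $R\n f$ have no flux through $\p P$.

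\section{Extremal structures and properness}

We now prove Theorems \ref{T1} and \ref{T2}. By Lemma \ref{proper}, it remains to show that (1) and (3) are equivalent.

\subsection{A priori estimates}
Throughout this subsection $u\in\cS_B$ is normalized and solves $\Scal_B(u)=A$. Constants may depend on $P$, $B$, $\|A\|_{C^1}$ and the fixed reference data. In Lemma \ref{entropy} and Proposition \ref{c0} we assume that $(P,A)$ is uniformly K-stable, and constants also depend on $\delta_0$.

\begin{lemma}\label{entropy}
We have $\varphi\le C$ and $\int_P(|F|+|\varphi|+h)\,dx\le C$.
\end{lemma}
\begin{proof}
Applying \eqref{ibp} to $|x|_e^2/2$ bounds $\int h$. Applying it to $u-u_1$ gives
\[
\cL_A(u)+\int_P\tr(G^{-1}G_1)\,dx=\cL_A(u_1)+n|P| .
\]
So $\int_{\p P}u\,d\sigma$ and $\int_P\tr(G^{-1}G_1)\,dx$ are bounded. On a segment, the total variation of a nonnegative convex function is at most the sum of its endpoint values. Hence $\int_P|\xi|_e\,dx\le C$.

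Since $u\ge0$, $\psi$ is at most the support function of $P$, so $\varphi\le C$. Also $\psi\ge\langle x_*,\xi\rangle$, so $|\varphi|\le C(1+|\xi|_e)$. The function $|F_0|$ obeys the same bound.

Finally, $F\le F_0-D_1+n\log\tr(G^{-1}G_1)$ bounds $\int F_+\,dx$. The inequality $F\ge F^K$ bounds $\int F_-\,dx$, because $(F^K)_-e^{F^K}\le1$.
\end{proof}

The auxiliary Monge--Amp\`ere equation in the next proof is an idea of Chen--Cheng \cite{CC1}. Putting the potential into its density is in the spirit of \cite{GPT}.

\begin{prop}\label{c0}
If $n=2$, or if \eqref{small} holds, then $F\le C$ and $|\varphi|\le C$.
\end{prop}
\begin{proof}
If $n=2$, choose $\lambda>0$ large. Otherwise increase $\lambda$ slightly, preserving \eqref{small}. In both cases $P_\lambda$ is then the polytope of an invariant K\"ahler form $\omega_\lambda=i\p\bar\p\psi_\lambda$, and $\psi_\lambda-\lambda\psi_0-F_0$ is smooth on $M$.

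Put $\hat F=F+B_{12}^2e^{-D}$ if $n=2$, and $\hat F=F$ otherwise. For $n=2$ we have $h=e^{-D}\tr u''\ge2|B_{12}|e^{-D}$. So $\int|\hat F|\,dx\le C$ in both cases. Let
\[
\varrho=(1+\hat F^2)^{1/2}+(1+\varphi^2)^{1/2},
\]
and let $\bar\varrho\le C$ be its mean with respect to $dx$. By Yau's theorem \cite{Y} there is an invariant $\chi$ with
\[
\omega_\chi^n=(\varrho/\bar\varrho)\,\omega_u^n,\qquad\sup\chi=0 .
\]
Fix a small $\delta>0$ such that $\delta\omega_0\le\omega_\lambda$ and $\int e^{-4\delta\chi}\omega_0^n\le C$; this is possible by \cite{Ti}. We shall find a function
\[
\Psi=\hat F-\lambda\varphi+\delta\chi+O(1)
\]
at whose maximum point $\tr_{\omega_u}\omega_\chi\le C$.

\emph{The case $n=2$.} Here $\det G=\det u''-B_{12}^2$, and so $H=(1+B_{12}^2e^{-D})Q$. Let $\Delta_uf=\p_i(Q^{ij}f_j)$ be the Laplacian of $\omega_u$. The equation $LD=A$ becomes
\[
\Delta_u\big(D-B_{12}^2e^{-D}\big)=A .
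\]
Take $\Psi=-D+B_{12}^2e^{-D}+\psi_\lambda-\lambda\psi+\delta\chi$. Then
\[
\Delta_u\Psi=-A-2\lambda+\tr_{\omega_u}(\omega_\lambda-\delta\omega_0)+\delta\tr_{\omega_u}\omega_\chi ,
\]
which gives the claim.

\emph{The case \eqref{small}.} Take $\Psi=-D+\psi_\lambda-\lambda\psi+\delta\chi+b$, where $b=|x-x_*|_e^2/(8d^2)$. At a maximum point,
\[
Q\n D=m'+Q\n b,\qquad m'=\p_\xi\psi_\lambda-\lambda x+\delta\,\p_\xi\chi,\qquad |m'|_e\le\rho_\lambda+\delta d .
\]
By \eqref{alg}, at this point
\[
|BQ\n D|^2+Q(\n D,\n b)\le2|Bm'|^2+2|\n b|^2+C .
\]
Moreover $\tr(Hb'')-2|\n b|^2\ge h/(8d^2)$. Using \eqref{trB}, \eqref{chern} and \eqref{dphi}, we get
\[
0\ge\Delta\Psi\ge\delta\tr_g\omega_\chi-C+\Big(\frac1{8d^2}-\lambda\|B\|-2(\rho_\lambda+\delta d)^2\|B\|^2\Big)h .
\]
The bracket is positive if $\delta$ is small. Since $g\le\omega_u$, the claim follows.

\emph{Conclusion.} By the arithmetic--geometric mean inequality, $\varrho\le C$ at the maximum point of $\Psi$. So $\Psi\le C$ on $M$. Since $\varphi\le C$, this gives
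\[
F^K\le F\le\hat F\le C-\delta\chi .
\]
Thus $e^{F^K}$ is bounded in $L^2(\omega_0^n)$. Ko{\l}odziej's estimate \cite{K} bounds the oscillation of $\varphi$, and Lemma \ref{entropy} then bounds $|\varphi|$. Now $\varrho\,e^{F^K}\le C(1+e^{2\hat F})$ is also bounded in $L^2$. Hence $\chi$ is bounded, and $F\le C$.
\end{proof}

The remaining estimates need no restriction on $n$ or $B$.

\begin{thm}\label{higher}
Suppose that $F\le C_0$ and $|\varphi|\le C_0$. Then $\omega_u$ and $(\omega_u^{-1}+\Pi)^{-1}$ are uniformly equivalent to $\omega_0$. Moreover, $\varphi$ is bounded in every $C^k(M)$, in terms of $C_0$ and the derivatives of $A$.
\end{thm}

The proof consists of the next five lemmas, in which constants may depend on $C_0$. We begin with a barrier.

\begin{lemma}\label{barrier}
There are constants $\mu,\kappa>0$ such that $Y=-F-\mu\varphi+\kappa|x|_e^2/2$ satisfies
\begin{equation}\label{Y}
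\Delta Y\ge\tau_g+h-|\n Y|^2-C,\qquad |BQ\n D|\le|\n Y|+C\sqrt h .
\end{equation}
Moreover $F\ge-C$.
\end{lemma}
\begin{proof}
Choose $\mu$ with $\Ric(\omega_0)\le(\mu-1)\omega_0$, and put $\kappa=\mu\|B\|+1$. We have
\[
Q\n D=Q\n Y-\kappa Qx+m+\mu\,\p_\xi\varphi ,
\]
and the last two terms are bounded. This gives the second inequality. It also gives
\[
\kappa\Delta(|x|_e^2/2)=\kappa h-\kappa Q(\n D,x)\ge\kappa h-\kappa Q(\n Y,x)+\kappa^2Q(x,x)-C\ge\kappa h-|\n Y|^2-C .
\]
Adding $-\Delta F-\mu\Delta\varphi$, as computed in \eqref{second} and \eqref{dphi}, we get the first inequality.

At a maximum point of $Y$ we have $\tau\le C$, and so $F\ge F^K\ge-C$ there. Hence $Y\le C$ on $M$, which bounds $F$ from below.
\end{proof}

Now $\tr(RG)=\tau$, and $\det(RG)=e^{-F}$ is bounded above and below. Therefore $\tau\ge c>0$, and
\begin{equation}\label{equiv}
\tau^{-1}R\le G^{-1}\le C\tau^{n-1}R,\qquad \tau^{-1}R\le Q\le H\le C\tau^{n-1}R .
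\end{equation}
It follows that the metrics $\omega_0$, $\omega_u$ and $g$, and their volume forms, are comparable up to powers of $\tau$.

Next comes the identity of Chern--Lu type. At a given point of the open orbit, change coordinates linearly so that $R=I$. Put $C^a=\p R/\p\xi_a$ and
\[
Z_a=U_a+u''C^aG,\qquad |Z|^2=\sum_a\tr(G^{-1}Z_aG^{-1}Z_a^*).
\]

\begin{lemma}\label{lu}
Let $\mathrm{Rm}$ be the curvature tensor of $\omega_0$. Then
\begin{equation}\label{CL}
\Delta\tau=R^{kl}D_{;kl}+|Z|^2+\mathcal E,\qquad
\mathcal E=\tr\big(u''\Xi u''\,C^aBC^a\big)-u_{kl}(u''Hu'')_{pq}\mathrm{Rm}_{k\bar lp\bar q},
\end{equation}
and $|\mathcal E|\le C\tau\tau_g$. Moreover, for every function $f$,
\begin{equation}\label{div}
|\n\tau|^2\le\tau|Z|^2,\qquad R^{kl}f_{;kl}=\dv(R\n f)-Q(\n\tau,\n f).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{dD}, $\Delta u_{kl}=D_{;kl}+\tr(G^{-1}U_kG^{-1}U_l)$. Also $\p_iR=u_{ia}C^a$, and $C^a_{kl}$ is totally symmetric in $a,k,l$. Finally,
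\[
\p_{\xi_p}\p_{\xi_q}R^{kl}=C^a_{kp}C^a_{lq}-\mathrm{Rm}_{k\bar lp\bar q}.
\]
The product rule for $\tau=R^{kl}u_{kl}$ now gives
\begin{align*}
\Delta\tau={}&R^{kl}D_{;kl}+\tr(G^{-1}U_aG^{-1}U_a)+2\tr(Hu''C^aU_a)\\
&+\tr(u''Hu''C^au''C^a)-u_{kl}(u''Hu'')_{pq}\mathrm{Rm}_{k\bar lp\bar q}.
\end{align*}
On the other hand,
\[
|Z|^2=\tr(G^{-1}U_aG^{-1}U_a)+2\tr(Hu''C^aU_a)+\tr(u''G^{-1}u''\,C^aGC^a).
\]
Comparing the two gives \eqref{CL}.

Let $\n^0$ be the connection of $\omega_0$. Then $(C^aBC^a)_{pq}=B_{kl}\langle\n^0_pV_k,\n^0_qV_l\rangle_{\omega_0}$ is a smooth tensor on $M$. The form $u''G^{-1}u''$ is positive and has trace $\tau_g$. This bounds $\mathcal E$.

Since $C^a_{kl}B_{la}=0$, we have
\[
\tau_i=u_{aai}+u_{ik}C^a_{kl}u_{la}=\sum_a(Z_a)_{ia}.
\]
As $\tr G=\tau$, the Cauchy--Schwarz inequality gives the first statement in \eqref{div}. Also $\dv(R\n f)=f_{aa}+C^l_{ka}u_{ka}f_l$. Subtracting $Q(\n\tau,\n f)$ gives the second.
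\end{proof}

\begin{lemma}\label{lp}
For every $p\ge1$ we have $\int_P\tau^p\,dx\le C_p$.
\end{lemma}
\begin{proof}
Write $D=Y+F_0+\mu\varphi-\kappa|x|_e^2/2$. The terms $R^{kl}(F_0)_{;kl}$ and $R^{kl}\varphi_{;kl}$ are $O(\tau^2)$. The matrix $x_l\,\p R/\p\xi_l$ is a Lie derivative of $\omega_0$, so it is $O(R)$. Hence $\dv(Rx)=O(\tau)$. Lemma \ref{lu} and \eqref{equiv} therefore give
\[
\Delta\log\tau\ge\dv(\tau^{-1}R\n Y)-C|\n\log\tau|\,(|\n Y|+\sqrt h)-C\tau_g .
\]

Add a constant to $Y$ so that $0\le Y\le C$. For a constant $K\ge1$, put
\[
W=\log\tau+e^{KY},\qquad \beta=Ke^{KY}\ge K .
\]
Then $|\n\log\tau|\le|\n W|+\beta|\n Y|$, and by \eqref{Y}
\[
\Delta e^{KY}\ge\beta\big(\tau_g+h-C+(K-1)|\n Y|^2\big).
\]
By \eqref{chern} and \eqref{Y}, $|LW-\Delta W|\le C|\n W|(|\n Y|+\sqrt h)$. So for large $K$,
\[
LW\ge\dv(\tau^{-1}R\n Y)+\frac\beta2\big(\tau_g+h+K|\n Y|^2\big)-C\beta-C|\n W|(|\n Y|+\sqrt h),
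\]
with $C$ independent of $K$. Multiply by $e^{pW}$ and integrate by parts. Using $\tau^{-1}R\le H$, we get
\[
\int e^{pW}\Big(p|\n W|^2+\frac\beta2(\tau_g+h+K|\n Y|^2)\Big)\le\int e^{pW}\Big(C\beta+(p+C)|\n W|(|\n Y|+\sqrt h)\Big).
\]
If $K\ge(p+C)^2/p$, the last term is absorbed by the left side. Since $W-\log\tau$ and $\beta$ are bounded in terms of $p$, we obtain $\int\tau^{p+1}\le C_p\int\tau^p$. H\"older's inequality finishes the proof.
\end{proof}

The weight in the next proof is a perturbation of the weight $e^{F/2}$ used in \cite{CC1}.

\begin{lemma}\label{grad}
We have $\tau+|\n F|\le C$.
\end{lemma}
\begin{proof}
\emph{Step 1: a Bochner formula.} For a complex vector $v$ write $U_v=v^kU_k$. For a real function $f$ put
\[
v=G^{-1}\n f,\qquad e=|\n f|^2,\qquad\Sigma_f=f''-U_v ,
\]
and define $\|f''\|^2=\tr(G^{-1}f''G^{-1}f'')$ and $\|\Sigma_f\|^2=\tr(G^{-1}\Sigma_f\bar G^{-1}\bar\Sigma_f)$. The Jacobian matrix of $v$ is $G^{-1}\Sigma_f$, and
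\begin{equation}\label{de}
\n e=f''v+\Sigma_f\bar v .
\end{equation}
Differentiating again and using \eqref{dD}, we get
\[
\tr(He'')=2\langle\n f,\n\tr(Hf'')\rangle+\|f''\|^2+\|\Sigma_f\|^2-D''(\bar v,v).
\]
This is the Bochner formula of the K\"ahler metric $G$ on $P+i\R^n$. Polarizing \eqref{de} gives
\[
2\big\langle\n f,\n\langle\n D,\n f\rangle\big\rangle=\langle\n D,\n e\rangle+D''(\bar v,v)+\re\Sigma_D(\bar v,\bar v).
\]
Combining the two, we find
\begin{equation}\label{bochner}
Le=2\langle\n f,\n Lf\rangle+\|f''\|^2+\|\Sigma_f\|^2+\re\Sigma_D(\bar v,\bar v).
\end{equation}
From now on $f=F$, $\Sigma=\Sigma_F$ and $E=1+e$. Note that $\Sigma_D=\Sigma_{F_0}-\Sigma$.

\emph{Step 2: the error terms.} Write $a\lesssim b$ if $a\le C\tau^Nb$ for some $N=N(n)$. By \eqref{equiv}, it does not matter which of our metrics is used to measure tensors.

In the frame where $R=I$, the components of $-\n^0\omega_u$ are obtained from $U_a+u''C^au''$ by applying $Q$ to all three indices. This tensor differs from $Z_a$ by $iu''C^aB$, and $C^aB$ is built from the smooth tensors $\n^0V_l$. Hence
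\[
|\n^0\omega_u|\lesssim1+|Z| .
\]
The entries of $Q$ are the functions $\omega_u(V_k,\bar V_l)$. Those of $H$ are rational in $Q$, with denominator $\det(I+iBQ)=e^{F^K-F}\ge c\tau^{-n}$. So all these entries have gradient $\lesssim1+|Z|$.

For a constant covector $\eta$ we have $U_{Q\eta}=-u''(\eta\cdot\p_\xi Q)u''$. Here $\eta\cdot\p_\xi Q$ is the Lie derivative of $\omega_u$ along a smooth vector field on $M$. Since $G^{-1}\eta=Q(\eta-iBG^{-1}\eta)$, it follows that
\[
\|U_{G^{-1}\eta}\|\lesssim(1+|Z|)\,|\eta|_e .
\]
For any function $f$ we have $\Sigma_f=(f_{;kl})+iU_{G^{-1}B\,\p_\xi f}$. Therefore
\[
\|\Sigma_{F_0}\|\lesssim1+|Z|,\qquad \|(F_{;kl})\|\lesssim\|\Sigma\|+(1+|Z|)\sqrt E .
\]

By \eqref{chern},
\[
LF=-A+\tr_g\Ric(\omega_0)-\langle B(m-\p_\xi F),Bm\rangle .
\]
We also have $\p_j(\p_{\xi_k}F)=F_{;jl}Q^{lk}$. Consequently
\[
|LF|\lesssim\sqrt E,\qquad |\n LF|\lesssim\|\Sigma\|+(1+|Z|)\sqrt E .
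\]
Substituting these bounds into \eqref{bochner} and \eqref{CL}, we obtain
\begin{align}
Le&\ge\|F''\|^2+\|\Sigma\|^2-\re\Sigma(\bar v,\bar v)-C\tau^N\big(\|\Sigma\|\sqrt E+(1+|Z|)E\big),\label{Le}\\
L\tau&\ge\tfrac12|Z|^2-C\tau^N\big(\|\Sigma\|+E\big).\label{Lt}
\end{align}

\emph{Step 3: a subsolution.} Put $\gamma(F)=F/2+\theta F^2/2$, where $\theta>0$ is so small that $\theta F^2\le1/2$ on $M$. Then $\gamma''-(\gamma'-\tfrac12)^2\ge\theta/2$. For $J=e^{\gamma(F)}E$ we have
\[
e^{-\gamma}LJ=Le+2\gamma'\langle\n F,\n e\rangle+(\gamma''+\gamma'^2)Ee+\gamma'E\,LF .
\]
By \eqref{de}, $\langle\n F,\n e\rangle=F''(\bar v,v)+\re\Sigma(\bar v,\bar v)$. Moreover $|F''(\bar v,v)|\le\|F''\|e$ and $|\Sigma(\bar v,\bar v)|\le\|\Sigma\|e$.

We complete the squares in $F''$ and $\Sigma$, keeping a small fraction $\varepsilon$ of $\|\Sigma\|^2$. The coefficient of $e^2$ that remains is at least
\[
\gamma''+\gamma'^2-\gamma'^2-\frac{(\gamma'-\frac12)^2}{1-\varepsilon}\ge\frac\theta4 .
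\]
Using \eqref{Le} and Young's inequality, we conclude that
\[
LJ\ge c\,(\|\Sigma\|^2+E^2)-C\tau^{N_1}(|Z|^2+E)
\]
for some $N_1$. Put $\cU=J+K\tau^{N_1+1}$, with $K$ large. By \eqref{Lt}, the terms in $|Z|^2$ and $\|\Sigma\|$ are absorbed, and
\[
L\,\cU\ge-C\tau^{N_2}\,\cU .
\]

\emph{Step 4: iteration.} For $q\ge1$, multiplying by $\cU^{2q-1}$ gives
\[
\int|\n\cU^q|^2dx\le Cq\int\tau^{N_2}\cU^{2q}dx .
\]
By Lemma \ref{lp} and H\"older's inequality, for any $1<s<2<a$ we get
\[
\|d\,\cU^q\|^2_{L^s}\le Cq\,\|\cU^q\|^2_{L^a}\qquad\text{on }(M,\omega_0).
\]
Take $s$ and $a$ so close to $2$ that the Sobolev exponent of $s$ exceeds $a$. Moser iteration gives $\sup\cU\le C\|\cU\|_{L^a}$. By interpolation and Lemma \ref{lp}, $\sup\cU\le C\int\cU\,dx$.

Finally, $\int e\,dx=-\int F\,LF\,dx\le C\int\tau^N\sqrt E\,dx$. This bounds $\int e\,dx$, and hence $\int\cU\,dx$.
\end{proof}

By \eqref{equiv}, all the metrics are now uniformly equivalent. We replace the Evans--Krylov theorem by a Liouville argument, modelled on the one of Riebesehl and Schulz \cite{RS} for the Monge--Amp\`ere equation.

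\begin{lemma}\label{holder}
For $0<\alpha<1$, the form $\omega_u$ is bounded in $C^\alpha(M)$.
\end{lemma}
\begin{proof}
\emph{Blow-up.} Suppose that along a sequence of solutions the $C^\alpha$ seminorms are $r_j^{-\alpha}\to\infty$. Choose points $p_j$ at which they are almost attained. Work in a chart $\C^n$ in which $T$ acts diagonally, and dilate by $r_j^{-1}$ around $p_j$.

The rescaled forms are bounded in $C^\alpha$. Differentiate \eqref{first} once. Since $F$ is uniformly Lipschitz, the linear $W^{2,p}$ estimate bounds the rescaled forms in $W^{1,p}_{\rm loc}$ for every $p$. So a subsequence converges in $C^\alpha_{\rm loc}$ to a \emph{nonconstant} K\"ahler form $\omega$ on $\C^n$.

We may assume that each $z_k(p_j)$ is real and nonnegative, and that $z_k(p_j)/r_j$ is either bounded or tends to infinity. In the first case, after a translation, $\omega$ is invariant under rotation of the $k$th coordinate $w_k$; we put $\xi_k=\log|w_k|^2$. In the second case it is invariant under imaginary translation of $w_k$; we put $\xi_k=2\re w_k$.

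The bivector $\Pi$ converges to a constant $i\tilde B$, where $\tilde B$ is real, skew and supported in the block of translation coordinates. The forms $\omega$ and $G=\omega^{-1}+i\tilde B$ are uniformly equivalent to the Euclidean one, and $\det G$ is constant in the coordinates $w$. In particular $\omega$ is smooth. In logarithmic coordinates its matrix is real and symmetric, so it is the Hessian of a convex function of $\xi$. Our local formulas therefore apply to $\omega$, with $\tilde B$ in place of $B$.

\emph{Subsolutions.} Take as background any constant form $R$ which is diagonal in the rotation coordinates, real in the translation coordinates, and has no mixed terms. For this background, $D$ is affine in $\xi$ and $\tilde B\,\p_\xi D=0$. Also $\mathrm{Rm}=0$ and $C^a\tilde B=0$. So \eqref{chern} and \eqref{CL} give
\[
L\tau_R=|Z|^2\ge c\,|\n^0\omega|^2,\qquad\tau_R=\tr_\omega R .
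\]
Here $L$ is a uniformly elliptic operator in divergence form on $\C^n$.

Let $\mathbb B_r$ be the ball of radius $r$ about the origin. The lower bound for the Green function of $L$ on $\mathbb B_{4r}$ \cite{LSW} gives
\[
r^{2-2n}\int_{\mathbb B_r}|\n^0\omega|^2\le C\Big(\sup_{\mathbb B_{4r}}\tau_R-\sup_{\mathbb B_r}\tau_R\Big).
\]
The right side tends to $0$ as $r\to\infty$, because $\tau_R$ is bounded. By the Poincar\'e inequality there are a constant form $\omega_\infty$ and radii $s_j\to\infty$ such that the mean of $|\omega-\omega_\infty|^2$ on $\mathbb B_{s_j}$ tends to $0$.

\emph{Rigidity.} The form $\omega_\infty$ inherits the rotation invariance of $\omega$, and it is real in the translation block. Put $G_\infty=\omega_\infty^{-1}+i\tilde B$. This form is positive, and $\det G_\infty=\det G$. We may take $R=\re G_\infty^{-1}$ as background. Then
\[
w:=\tr(G_\infty^{-1}G)-n
\]
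differs from $\tau_R$ by a constant, so $Lw\ge0$. By the arithmetic--geometric mean inequality, $w\ge0$. The mean of $w$ on $\mathbb B_{s_j}$ tends to $0$, so Moser's mean value inequality gives $w\equiv0$. Hence $G\equiv G_\infty$ and $\omega$ is constant. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
The equivalence of the metrics follows from Lemma \ref{grad} and \eqref{equiv}. Equation \eqref{second} now has $C^\alpha$ coefficients and a bounded right side, so $F$ is bounded in $C^{1,\alpha}$. The right side is then bounded in $C^\alpha$, so $F$ is bounded in $C^{2,\alpha}$. Differentiating \eqref{first} and applying the Schauder estimates alternately to the two equations bounds all derivatives.
\end{proof}

\subsection{Properness implies existence}
Assume that $(P,A)$ is uniformly K-stable, and that $n=2$ or \eqref{small} holds. Consider the path
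\begin{equation}\label{path}
\Scal_B(u)=A_t:=(1-t)A_0+tA,\qquad u\in\cS_B,\quad t\in[0,1].
\end{equation}
At $t=0$ it is solved by $u_1$. By Proposition \ref{necessary} below, $(P,A_0)$ is uniformly K-stable. Since $\cL_{A_t}$ is affine in $t$, all the pairs $(P,A_t)$ are uniformly K-stable with one constant $\delta_0$.

\subsubsection{Openness}
By \eqref{first} and \eqref{second}, the map $\varphi\mapsto\Scal_B(u)-A_t(x)$ is a quasilinear operator of order four on invariant functions on $M$. Its linearization is $-\Delta^2$ plus lower order terms with smooth invariant coefficients. So it is Fredholm of index zero on invariant H\"older spaces.

Under the Legendre transform, $\delta\varphi=-\delta u$. At a solution, the linearization is therefore $-\mathcal D$, where $\mathcal D$ is the linearization of $\Scal_B$ in $u$. Differentiating \eqref{ibp} gives
\[
\int_Pf\,\mathcal Dv\,dx=\int_P\tr(G^{-1}v''G^{-1}f'')\,dx .
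\]
So the kernel of $\mathcal D$ consists of the affine functions, and its image is their orthogonal complement.

By the implicit function theorem, for nearby $t$ we can solve $\Scal_B(u)=A_t+\ell$ with $\ell$ affine. The solution is smooth by elliptic regularity. By \eqref{ibp}, $\cL_{A_t+\ell}(\ell)=0$. Since also $\cL_{A_t}(\ell)=0$, we get $\int_P\ell^2dx=0$. Thus $\ell=0$, and the set of $t$ for which \eqref{path} is solvable is open.

\subsubsection{Closedness}
Let $u_j$ be normalized solutions at times $t_j\to t$. Proposition \ref{c0} and Theorem \ref{higher} apply with uniform constants. So a subsequence of the potentials $\varphi_j$ converges smoothly on $M$. In the limit both $\omega_u$ and $\omega_u^{-1}+\Pi$ are positive. Hence the limit defines an element of $\cS_B$, and it solves \eqref{path} at time $t$.

Therefore \eqref{path} is solvable at $t=1$. This proves that (3) implies (1).

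\subsection{Existence implies properness}
This direction is known for extremal structures \cite{ASU2}. We include the argument of Chen, Li and Sheng \cite{CLS1}, since we have used it for the function $A_0$.

\begin{prop}\label{necessary}
For any $n$ and $B$, if $u\in\cS_B$ and $\Scal_B(u)=A$, then $(P,A)$ is uniformly K-stable.
\end{prop}
\begin{proof}
By \eqref{ibp}, $\cL_A$ vanishes on affine functions and is nonnegative on convex ones. Suppose that there are smooth normalized convex $f_j$ with $\int_{\p P}f_j\,d\sigma=1$ and $\cL_A(f_j)\to0$.

A subsequence converges locally uniformly in $P$. Since $H>0$ in $P$, \eqref{ibp} shows that the limit is affine. It is also normalized, so it is zero. Each $f_j$ is nondecreasing along rays from $x_*$, so its integral over the $\varepsilon$-neighbourhood of $\p P$ is at most $C\varepsilon$. Hence $\int_Pf_j\,dx\to0$, and $\cL_A(f_j)\to1$. This is a contradiction.
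\end{proof}

Together with Lemma \ref{proper}, this completes the proofs of Theorems \ref{T1} and \ref{T2}. For Corollary \ref{C1}, take $A$ to be the extremal affine function of $P$, and apply Theorem \ref{T1} both to $B$ and to the zero matrix. The last assertion then follows from Donaldson's theorem \cite{D2} that a toric surface has a K\"ahler metric of constant scalar curvature in a given class if and only if its polygon is K-polystable.

\begin{thebibliography}{99}
\bibitem{Ab} M. Abreu, \emph{K\"ahler geometry of toric varieties and extremal metrics}, Internat. J. Math. 9 (1998).
\bibitem{APS} V. Apostolov, B. Pym, J. Streets, \emph{Poisson K-stability and the semiclassical Yau--Tian--Donaldson correspondence}, arXiv:2607.06688.
\bibitem{ASU1} V. Apostolov, J. Streets, Y. Ustinovskiy, \emph{Generalized K\"ahler--Ricci flow on toric Fano varieties}, Trans. Amer. Math. Soc. 375 (2022).
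\bibitem{ASU2} V. Apostolov, J. Streets, Y. Ustinovskiy, \emph{The Riemannian and symplectic geometry of the space of generalized K\"ahler structures}, arXiv:2302.07314.
\bibitem{Bo} L. Boulanger, \emph{Toric generalized K\"ahler structures}, J. Symplectic Geom. 17 (2019).
\bibitem{CLS1} B. Chen, A.-M. Li, L. Sheng, \emph{Uniform K-stability for extremal metrics on toric varieties}, J. Differential Equations 257 (2014).
\bibitem{CLS2} B. Chen, A.-M. Li, L. Sheng, \emph{Extremal metrics on toric surfaces}, Adv. Math. 340 (2018).
\bibitem{CC1} X. Chen, J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics (I): a priori estimates}, J. Amer. Math. Soc. 34 (2021).
\bibitem{CC2} X. Chen, J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics (II): existence results}, J. Amer. Math. Soc. 34 (2021).
\bibitem{D1} S. K. Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. 62 (2002).
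\bibitem{D2} S. K. Donaldson, \emph{Constant scalar curvature metrics on toric surfaces}, Geom. Funct. Anal. 19 (2009).
\bibitem{Go} R. Goto, \emph{Scalar curvature as moment map in generalized K\"ahler geometry}, J. Symplectic Geom. 18 (2020).
\bibitem{Gu} M. Gualtieri, \emph{Generalized K\"ahler geometry}, Comm. Math. Phys. 331 (2014).
\bibitem{GPT} B. Guo, D. H. Phong, F. Tong, \emph{On $L^\infty$ estimates for complex Monge--Amp\`ere equations}, Ann. of Math. 198 (2023).
\bibitem{He} W. He, \emph{On Calabi's extremal metric and properness}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem{HZ} L. Huang, X. Zhu, \emph{Convergence of generalized K\"ahler--Ricci flow on toric Fano manifolds}, arXiv:2610.05201.
\bibitem{K} S. Ko{\l}odziej, \emph{The complex Monge--Amp\`ere equation}, Acta Math. 180 (1998).
\bibitem{LSW} W. Littman, G. Stampacchia, H. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa 17 (1963).
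\bibitem{RS} D. Riebesehl, F. Schulz, \emph{A priori estimates and a Liouville theorem for complex Monge--Amp\`ere equations}, Math. Z. 186 (1984).
\bibitem{Ti} G. Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. 89 (1987).
\bibitem{Wa} Y. Wang, \emph{Toric generalized K\"ahler structures. III}, J. Geom. Phys. 151 (2020).
\bibitem{Y} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).
\end{thebibliography}
\end{document}
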